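\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title{Spaces of initial values and dynamical degrees for equations of
Hietarinta--Viallet type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A class of mappings in arbitrary dimension, containing the equation of
Hietarinta and Viallet and its multi-term extensions, is lifted to
pseudo-automorphisms of smooth projective rational varieties and described by
Weyl groups of indefinite type. Conversely, we determine all rational functions
$f$ for which $x_{n+1}+x_{n-1}=f(x_n)$ is conjugate to a surface automorphism of
positive entropy, and obtain a similar criterion for equations of higher order.
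When the Dynkin diagram is a complete graph, the degrees of the iterates are
calculated exactly in every codimension.
\end{abstract}

\section{Introduction}

Singularity confinement \cite{grp} asks that the singularities of a discrete
dynamical system last only finitely many steps. Hietarinta and Viallet
\cite{hv} observed that the equation
\begin{equation}\label{hv}
x_{n+1}+x_{n-1}=x_n+a/x_n^2
\end{equation}
(the HV equation) has this property although its algebraic entropy, the
exponential growth rate of the degrees of its iterates \cite{bv}, is positive.
Takenawa \cite{tak,tak2} explained this within the theory of spaces of initial
values of Okamoto and Sakai \cite{okamoto,sakai}. He lifted (\ref{hv}) to an
automorphism of a rational surface, identified it with an element of an extended
Weyl group of indefinite type, and read off the entropy from the Picard group.

Bedford and Kim \cite{bk} extended this construction to right-hand sides
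$cx_n+g(x_n)$, where $g$ is a polynomial in $1/x_n^2$ and $c$ takes suitable
values; see also \cite{kmt}. Kamiya, Kanki, Mase and Tokihiro \cite{kkmt}
found the entropy of the higher order equations
\begin{equation}\label{kkmt}
x_n+x_{n-p-q}=a/x_{n-q}^k+b/x_{n-p}^k\qquad(k\mbox{ even},\ p<q\mbox{ coprime})
\end{equation}
by direct estimates, remarking that a space of initial values is hard to obtain
for them. Degrees can also be found without such a space by counting preimages
\cite{halburd,tak26}.

In dimension greater than two the appropriate lift is a
\emph{pseudo-isomorphism}, a birational map which is an isomorphism outside
subsets of codimension two. Such lifts are known for some four-dimensional
Painlev\'e mappings \cite{ct} and, in arbitrarily high dimension, for integrable
reductions of the discrete KdV equation \cite{dsw}. Weyl groups acting by
pseudo-isomorphisms appear in \cite{tt}. Blanc \cite{blanc} constructed free
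products of involutions acting by pseudo-automorphisms and found their first
dynamical degrees. Our varieties follow his pattern, points and then centres of
codimension two, with the towers of \cite{tak,bk} as transverse sections. Our
generators have the form of the transformations of Noumi and Yamada \cite{ny},
with their simple pole replaced by a rational function of degree at least two.

The purpose of this paper is to extend the results of \cite{tak} to every
dimension and to prove their converse. In sections 2--4 we construct smooth
projective spaces of initial values for a class of mappings which includes
(\ref{hv}), the family of \cite{bk}, the equations (\ref{kkmt}) apart from one
degenerate case, and
\begin{equation}\label{rec}
x_{n+m}+x_n=a_1g(x_{n+1})+\cdots+a_{m-1}g(x_{n+m-1})
\end{equation}
with nonzero $a_r$ and any even rational function $g$ vanishing at infinity.
In section 5 we show that, outside an explicit resonant range, confinement
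forces $g$ to be even. In order two this gives the complete list of the
equations $x_{n+1}+x_{n-1}=f(x_n)$ which are automorphisms of positive entropy
(Theorem \ref{class}). In section 6 we compute the degrees of the images of
linear spaces of all dimensions, which the Picard group does not control. For
(\ref{rec}) they turn out to be independent of the dimension, for every
iterate. An equality of dynamical degrees of this kind was found for
reflections of cubic fourfolds in \cite{bbs}.

\section{Construction of the space of initial values in $N$ dimensions}

Let $V=\C^N\subset\PP^N$, $N\ge2$, and let $H_\infty$ be the hyperplane at
infinity. We fix nonzero vectors $v_1,\dots,v_m$ and nonzero linear forms
$\ell_1,\dots,\ell_m$ satisfying the following condition.
\begin{itemize}
\item[(A)] $\ell_i(v_i)=0$, and $\ell_i(v_j)=0$ if and only if $\ell_j(v_i)=0$.
No two of the $v_i$ are proportional, and no two of the $\ell_i$ are.
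\end{itemize}
We write $i\sim j$ if $\ell_i(v_j)\ne0$, and call the resulting graph $\Gamma$.
For $N=2$ it is complete. Every graph occurs: take the first $m$ basis vectors
of $\C^{2m}$ and $\ell_i=z_{m+i}+\sum_{j\sim i}z_j$.

We also fix polynomials $Q_i(u)=\prod_b(u-b)^{\kappa_{ib}}$ of degrees
$k_i\ge2$. A parameter is an $m$-tuple $g=(g_1,\dots,g_m)$ of rational functions
such that $Q_ig_i$ is a polynomial of degree less than $k_i$. Put
$\rho_i=\lim_{u\to\infty}ug_i(u)$. The transformation $s_i$ acts on $z\in V$ and
on the parameter by
\begin{equation}\label{si}
\ol z=z-g_i(\ell_i(z))\,v_i,\qquad \ol g_i=-g_i,\qquad
\ol g_j=g_j-\gamma_{ij}\frac{Q_j'}{Q_j}\quad(j\sim i),
\end{equation}
where $\gamma_{ij}=\rho_i\,\ell_j(v_i)/\ell_i(v_j)$, and leaves the other $g_j$
unchanged. Clearly
\begin{equation}\label{rel}
s_i^2=1,\qquad s_is_j=s_js_i\quad(i\not\sim j).
\end{equation}
Let $W$ be the group defined by these relations. We call $g$ \emph{admissible}
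if, in each of its transforms by $W$, the $j$th function has denominator exactly
$Q_j$ for all $j$. Since $W$ acts linearly, this excludes countably many
hyperplanes. A parameter with the right denominators is admissible if all its
poles are multiple, or if all $\rho_i$ vanish. From now on $g$ is admissible.

\medskip\noindent\underline{The blow-ups}\medskip

We say that linear coordinates $(y,u,x)$, $x=(x_3,\dots,x_N)$, are adapted to
$j$ if $u=\ell_j$ and $v_j=(1,0,0)$. Let $\pi_j=(u,x)$ be the projection along
$v_j$. First we blow up $\PP^N$ at the $m$ points $[v_j]\in H_\infty$, and
denote the exceptional divisors by $S_j$. With $t=1/y$, the functions $(t,u,x)$
are coordinates on a chart ${\cal A}_j$ in which $S_j$ is $t=0$.

Let $b$ be a pole of $g_j$, and put $\kappa=\kappa_{jb}$, $\epsilon=u-b$ and
$G=1/g_j$. Near $t=\epsilon=0$ consider the ideal
\[
I_{jb}=\bigl(t-G(u),\ \epsilon^{2\kappa}\bigr).
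\]
We make it principal by $2\kappa$ blow-ups. The first centre is $t=\epsilon=0$,
and each further centre is the intersection of the last exceptional divisor
with the proper transform of $t=G(u)$. These centres depend only on $I_{jb}$,
being the supports of its successive weak transforms. The $a$th exceptional
divisor $D^a_{jb}$ is $\epsilon=0$ in the chart
$((t-G)/\epsilon^a,\epsilon,x)$. Equivalently, it is $\epsilon=0$ in the
birational coordinates $(\xi_a,\epsilon,x)$, where
\begin{equation}\label{xi}
\xi_a=\epsilon^ay\quad(0\le a\le\kappa),\qquad
\xi_a=\epsilon^{2\kappa-a}(y-g_j(u))\quad(\kappa\le a\le2\kappa).
\end{equation}
For $a=\kappa$ the two expressions differ by a function regular at
$\epsilon=0$, and either may be used. The value $a=0$ gives the hyperplane
$H_{jb}=D^0_{jb}=\{\ell_j=b\}$. We write $E_{jb}=D^{2\kappa}_{jb}$, and
$E^\circ_{jb}$ for its part in the chart $(y-g_j(u),u,x)$.

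We carry out these blow-ups for all pairs $(j,b)$ in some order, always taking
the closure of the centre just described. These closures are smooth. Only the
points lying over $S_j\setminus{\cal A}_j$, for $N\ge3$, need attention. They lie over
charts with coordinates
\[
x_c/y,\quad 1/x_c,\quad u/x_c,\quad x_d/x_c\ \ (d\ne c).
\]
The construction over $S_j$ involves only $y$ and $u$, which are functions of
the first three coordinates. By induction on the number of blow-ups, the variety
over this chart is therefore, near $S_j$, the product of a smooth threefold and
$\C^{N-3}$, and the next centre is the product of an irreducible curve and
$\C^{N-3}$. The curve maps properly and birationally onto the line
$x_c/y=u/x_c-b/x_c=0$. Hence it is isomorphic to this line.

We have obtained a smooth projective rational variety $X(g)$. Its prime divisors
are the closures of the hypersurfaces of $V$, together with the boundary
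divisors $H_\infty$, $S_j$ and $D^a_{jb}$ $(1\le a\le2\kappa_{jb})$. It contains
the open set
\[
U(g)=V\cup\bigcup_{j,b}E^\circ_{jb}.
\]

\medskip\noindent\underline{The images of the divisors}\medskip

We now follow all prime divisors under $s_i:X(g)\dashrightarrow X(\ol g)$.

(1) The map $s_i$ is an automorphism of $V\setminus\bigcup_bH_{ib}$. Since
$g_i(\infty)=0$, it extends to a local isomorphism of $\PP^N$ along
$H_\infty\setminus\{\ell_i=0\}$ which fixes this set pointwise.

(2) In coordinates adapted to $i$ we have $\ol y=y-g_i(u)$ and
$\ol y-\ol g_i(u)=y$, while $u$ and $x$ are fixed. Thus $S_i$ is preserved, and
by (\ref{xi}) the divisor $D^a_{ib}$ is sent to $D^{2\kappa_{ib}-a}_{ib}$. In
particular $H_{ib}\cap V$ and $E^\circ_{ib}$ are exchanged isomorphically.

(3) Let $j\sim i$, and use coordinates adapted to $j$. Then
$g_i(\ell_i)=\rho_it/\ell_i(v_j)+O(t^2)$ is regular along $S_j\cap{\cal A}_j$.
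With $\gamma=\gamma_{ij}$ we get
\[
\ol t=t+O(t^2),\qquad \ol u=u-\gamma t+O(t^2),\qquad \ol x=x+O(t),
\]
so $s_i$ is a local isomorphism along $S_j\cap{\cal A}_j$ and fixes it
pointwise. We claim that it carries $I_{jb}$ to the corresponding ideal for
$\ol g$.

The function $1-\gamma G'$ does not vanish at $b$. Indeed its value is $1$ if
$\kappa\ge2$, and it is the ratio of the residues of $\ol g_j$ and $g_j$ if
$\kappa=1$. Since $G'/G-Q_j'/Q_j$ is regular at $b$, so is
$\ol g_j-(1-\gamma G')/G$. Therefore
\[
\ol G\equiv G/(1-\gamma G')\pmod{\epsilon^{2\kappa}}.
\]
Now compute modulo $I_{jb}$, where $t=G(u)$ and $t^2=0$. We find that
$\ol\epsilon=\epsilon(1-\gamma G/\epsilon)$, so $\ol\epsilon^{\,2\kappa}=0$, and
\[
\ol G(\ol u)=\frac{G(u)-\gamma tG'(u)}{1-\gamma G'(u)+O(t)}=t=\ol t .
\]
This gives one inclusion of ideals, and $s_i^2=1$ gives the other. Hence $s_i$
lifts to the blow-ups. It preserves each $D^a_{jb}$ with $a\ge1$, and maps
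$E^\circ_{jb}$ isomorphically onto its counterpart without changing $\pi_j$.

(4) Let $j\ne i$ and $j\not\sim i$. In coordinates adapted to $j$, the form
$\ell_i$ does not involve $y$, and by (A) it does involve $x$. So $g_i(\ell_i)$
is regular at the generic points of $S_j$ and of $t=\epsilon=0$. There $s_i$ is
a local isomorphism with $\ol t=t+O(t^2)$ and $\ol u=u$. As $t^2\in I_{jb}$, it
preserves $I_{jb}$. Hence it preserves $S_j$ and each $D^a_{jb}$ with $a\ge1$.

Thus $s_i$ contracts no divisor, and neither does its inverse. If $\Gamma$ is
complete, case (4) does not occur, and (1)--(3) show that $s_i$ is regular on
all of $U(g)$ with values in $U(\ol g)$. This proves our first theorem.

\begin{thm}\label{lift}
Every $w\in W$ lifts to a pseudo-isomorphism $X(g)\dashrightarrow X(wg)$ of
smooth projective rational varieties of dimension $N$. If $\Gamma$ is complete,
it restricts to an isomorphism $U(g)\to U(wg)$.
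\end{thm}

\section{Action on the Picard group}

The affine space $V$ has trivial Picard group and no nonconstant units. So
$\Pic(X(g))$ is freely generated by the boundary divisors and has rank
$1+m+2\sum k_j$. We use this basis to identify the groups for different $g$.
Let $\cal B$ be the set of boundary divisors other than $H_\infty$ and the
$E_{jb}$, and put $\omega_j=\sum_b\kappa_{jb}E_{jb}$.

By section 2, $s_i$ permutes $\cal B$, fixes $H_\infty$ and the $E_{jb}$ with
$j\ne i$, and sends $E_{ib}$ to $H_{ib}$. A linear form has a pole of order
$\kappa_{jb}$ along $E_{jb}$ if it does not vanish at $v_j$, and no pole there
otherwise. The divisors of $\ell_i-b$ and of a general affine function therefore
give
\begin{equation}\label{pic}
H_{ib}\equiv H_\infty-E_{ib}+\sum_{j\sim i}\omega_j,\qquad
H\equiv H_\infty+\sum_j\omega_j\pmod{\Z{\cal B}},
\end{equation}
where $H$ is the pull-back of the hyperplane class.

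Let $L$ be a general line. It meets $H_\infty$ once, misses the other boundary
divisors, and avoids the set of codimension two where $w$ is not a local
isomorphism. Hence $C=w(L)$ satisfies $C\cdot D=L\cdot w^{-1}(D)$ for each
divisor $D$. In particular $C\cdot H_\infty=1$, and $C\cdot D=0$ for
$D\in\cal B$. By (\ref{pic}) and induction on the length of $w$, the number
$e_j(w)=C\cdot E_{jb}$ does not depend on $b$, and
\begin{equation}\label{e}
e_j(1)=0,\qquad e_j(s_iw)=e_j(w)\ \ (j\ne i),\qquad
e_i(s_iw)=1-e_i(w)+\sum_{j\sim i}k_je_j(w).
\end{equation}
The degree of $w$ as a birational map of $\PP^N$ is $C\cdot H$, so the second
relation in (\ref{pic}) yields the following formula.

\begin{thm}\label{deg1}
For every $w\in W$ we have $\deg w=1+\sum_jk_je_j(w)$, where the $e_j(w)$ are
determined by (\ref{e}).
\end{thm}

\section{A Weyl group of indefinite type and the autonomous equations}

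Define a generalized Cartan matrix by
\[
c_{ii}=2,\qquad c_{ij}=-k_j\ \ (j\sim i),\qquad c_{ij}=0\ \ \mbox{otherwise},
\]
and let $s_i(\alpha_j)=\alpha_j-c_{ij}\alpha_i$ on the root lattice
$\bigoplus\Z\alpha_j$. Since $c_{ij}c_{ji}\ge4$ for $i\sim j$, its Weyl group is
defined by the relations (\ref{rel}) \cite[Proposition 3.13]{kac}, and so it is
$W$. Suppose that $\Gamma$ is connected and $m\ge2$. Then the row sums of the
matrix are at most $0$, and they all vanish only for $m=k_1=k_2=2$. In every
other case the matrix is of indefinite type \cite[Theorem 4.3]{kac}.

For $e(w)=\sum e_j(w)\alpha_j$, the recursion (\ref{e}) reads
$e(s_iw)=s_ie(w)+\alpha_i$. Thus $e(w)$ is the sum of the positive roots which
$w^{-1}$ makes negative. It is nonzero for $w\ne1$, and we conclude as follows.

\begin{thm}
The Weyl group of $(c_{ij})$ acts faithfully on the Picard group through the
pseudo-isomorphisms of Theorem \ref{lift}.
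\end{thm}

When $\ell_i(v_j)=-\ell_j(v_i)$ for all $i,j$, formula (\ref{si}) gives
$\ol\rho_j=\rho_j-c_{ij}\rho_i$. The $\rho_j$ then transform as the simple
roots, as the parameters of the discrete Painlev\'e equations do.

\medskip\noindent\underline{Autonomous equations}\medskip

Now let $g$ denote a single rational function, of degree $k\ge1$, with
$g(\infty)=0$. We consider
\begin{equation}\label{phi}
\varphi(z)=\sigma\bigl(z+g(\ell(z))\,v\bigr),\qquad
\sigma\in GL(V),\quad\ell(v)=0,
\end{equation}
and put $\lambda_r=\ell(\sigma^rv)$. In this section we assume that $g$ is even,
that $\sigma^m=-1$, and that $v_r=\sigma^rv$, $\ell_r=\ell\circ\sigma^{-r}$
$(1\le r\le m)$ satisfy (A). Then $i\sim j$ if and only if $j-i$ is congruent
modulo $m$ to an element of
\[
J=\{r:\ 0<r<m,\ \lambda_r\ne0\}.
\]
If $J=\{1,\dots,m-1\}$, condition (A) holds automatically and $\Gamma$ is
complete.

Take $g_r=g$ for all $r$. An even function vanishing at infinity has $k\ge2$ and
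$\rho_r=0$, so this parameter is admissible. The divisors of the corresponding
variety $X$ depend only on the maps $\Phi_r(z)=g(\ell_r(z))v_r$, $1\le r\le m$.
Define $\Phi_0$ by the same formula. Since $g$ is even and $\sigma^m=-1$, we
have $\Phi_m=-\Phi_0$, and hence $\varphi=\sigma\circ s_m$. The transformation
$s_m$ replaces $\Phi_m$ by $\Phi_0$, and
$\sigma\Phi_r\sigma^{-1}=\Phi_{r+1}$ restores the original collection. So
$\varphi$ is a pseudo-automorphism of $X$.

The iterate $\varphi^n$ is the element $\cdots s_{m-1}s_m$ of $W$, with $n$
factors and indices taken modulo $m$, followed by the linear map $\sigma^n$.
Let $e_n$ now be the number produced by (\ref{e}) at the $n$th step, with
$e_n=0$ for $n\le0$. Then for $n\ge1$
\[
e_n=1+k\sum_{r\in J}e_{n-r}-e_{n-m},\qquad
\deg\varphi^n=1+k(e_n+\cdots+e_{n-m+1}).
\]
Summation gives
\begin{equation}\label{gen}
\sum_{n\ge0}\deg(\varphi^n)\,T^n=\frac1{1-T}+\frac{kT(1-T^m)}{(1-T)^2\chi(T)},
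\qquad\chi(T)=1-k\sum_{r\in J}T^r+T^m .
\end{equation}
If $k|J|>2$, then $\chi(1)<0$, so $\chi$ has a root in $(0,1)$. The series has
positive coefficients, so its radius of convergence is the smallest such root.
Moreover $\chi$ is palindromic, because $J=m-J$. We have shown the following.

\begin{thm}\label{auto}
Under the above assumptions $\varphi$ lifts to a pseudo-automorphism of the
smooth projective rational variety $X$, and its degrees are given by
(\ref{gen}). If $k|J|>2$, its algebraic entropy is positive and is the logarithm
of the largest real root of $\chi$.
\end{thm}

For $N=2$, the choice $\sigma(x,y)=(y,-x+cy)$, $v=(-1,0)$, $\ell=y$ gives
\begin{equation}\label{plane}
x_{n+1}+x_{n-1}=cx_n+g(x_n).
\end{equation}
If $c=2\cos\theta$, $\theta=\pi j/m$, where $0<j<m$ and $j$ is prime to $m$,
then
\begin{equation}\label{cheb}
\sigma^m=(-1)^j,\qquad\lambda_r=\sin r\theta/\sin\theta .
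\end{equation}
So the theorem applies for odd $j$, and gives a surface automorphism. The HV
equation is the case $j=1$, $m=3$, $g=a/u^2$. We recover the Picard rank $16$
and the Cartan matrix of \cite{tak}, and the degrees $1,3,9,27,73,195,\dots$.

For (\ref{rec}), make the triangular birational change of variables
\[
z_n^r=x_{n+r}-\sum_{s=0}^{r-1}a_{m-r+s}\,g(x_{n+s})\qquad(0\le r<m).
\]
Then $z_{n+1}^{r-1}=z_n^r+a_{m-r}g(z_n^0)$ for $r\ge1$, and
$z^{m-1}_{n+1}=-z^0_n$. This is (\ref{phi}) with $N=m$ and
\[
\sigma(z^0,\dots,z^{m-1})=(z^1,\dots,z^{m-1},-z^0),\qquad
v=(0,a_{m-1},\dots,a_1),\qquad\ell=z^0 .
\]
Here $\lambda_r=a_{m-r}$. Some $a_r$ may vanish: condition (A) holds whenever
$J=m-J$ and no nonzero translation of $\Z/m$ preserves $J$, since the vectors
$\sigma^rv$ then have different supports. For (\ref{kkmt}) we have $m=p+q$ and
$J=\{p,q\}$. This set is preserved by a nonzero translation only for
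$(p,q)=(1,3)$, and even then (A) fails only if $a^2+b^2=0$. With that exception,
every equation (\ref{kkmt}) has a smooth projective space of initial values, and
$\chi$ is the polynomial found in \cite{kkmt}.

\section{The inverse problem}

We now ask which functions $g$ admit a space of initial values. In this section
$g$ is not assumed to be even. We suppose that in (\ref{phi})
\begin{equation}\label{hyp}
\sigma^m=\eta\in\{1,-1\},\qquad m\ge2,\qquad\lambda_r\ne0\quad(0<r<m),
\end{equation}
and put
\[
\rho=\lim_{u\to\infty}ug(u),\qquad
\Theta=-\eta\sum_{r=1}^{m-1}\frac{\lambda_{m-r}}{\lambda_r},\qquad
\tau=\rho\,\Theta .
\]
Use coordinates $(y,u,x)$ with $u=\ell$ and $v=(1,0,0)$. For a pole $b$ of $g$,
let $z$ have $u=b+\epsilon$ and indeterminate $y,x$, and expand its iterates in
$\epsilon$. We call $\varphi$ \emph{confining} if, for each pole $b$, some
iterate $\varphi^n(z)$ with $n\ge1$ is finite at $\epsilon=0$. No bound on $n$
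is imposed, so late confinement is allowed.

If $\varphi$ lifts to a pseudo-automorphism of a blow-up of $\PP^N$, it is
confining. Indeed, the forward images of the divisor $\ell=b$ cannot all lie
among the finitely many boundary divisors, for then this divisor would be
periodic and would itself recur.

\medskip\noindent\underline{The evolution of the polar parts}\medskip

Write $\sigma^{-1}\varphi^{rm+1}(z)=(y_r,u_r,x_r)=z_r$. Suppose that $y_r$ has a
pole at $\epsilon=0$ while $u_r$ and $x_r$ are finite, as is the case for $r=0$.
The next $m$ iterates are then infinite, and during the next $m-1$ steps the
argument of $g$ is $\lambda_sy_r+O(1)$, $0<s<m$. Hence
\[
z_{r+1}=\eta z_r+\frac{\rho}{y_r}\sum_{s=1}^{m-1}\frac{\sigma^{m-s}v}{\lambda_s}
+O(y_r^{-2})+g(u_{r+1})\,v .
\]
So $u_{r+1}$ and $x_{r+1}$ are finite, and confinement means that some $y_r$ is
finite. Let $n\ge1$ be the first such index.

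Put $\hat u_r=\eta^ru_r-b$ and $\hat y_r=\eta^ry_r$. Let $P_r(u)$ be the polar
part at $u=0$ of $\eta^rg(\eta^r(b+u))$. For $r<n$ we have
\begin{equation}\label{ret}
\hat u_{r+1}=\hat u_r-\tau/\hat y_r+O(\hat y_r^{-2}),\qquad
\hat y_{r+1}=\hat y_r+P_{r+1}(\hat u_{r+1})+O(1),
\end{equation}
and all the $\hat u_r$ vanish at $\epsilon=0$. Write $\ord F$ for the order of
the pole of a polar part $F$, with $\ord0=0$, and define
\[
F_0=P_0,\qquad F_{r+1}=F_r-\frac{\nu_r\tau}{u}+P_{r+1},\qquad
\nu_r=\max(1,\ord F_r).
\]
We claim that $\hat y_r=F_r(\hat u_r)+o(1/\hat u_r)$ for $r\le n$, where $o$
means higher order in $\epsilon$. This is clear for $r=0$. Assume it for some
$r<n$.
\begin{itemize}
\item If $\ord F_r\ge2$, then $\hat u_{r+1}/\hat u_r\to1$, and Taylor's formula
gives
\[
F_r(\hat u_{r+1})-F_r(\hat u_r)
=-\tau F_r'(\hat u_r)/\hat y_r+O(1)=\nu_r\tau/\hat u_{r+1}+o(1/\hat u_{r+1}).
\]
\item If $F_r=\alpha/u$, where $\alpha$ may be $0$, then
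$\hat u_r\hat y_r\to\alpha$, and so $\hat u_{r+1}\hat y_r\to\alpha-\tau$.
\end{itemize}
In both cases
$\hat y_r=F_r(\hat u_{r+1})-\nu_r\tau/\hat u_{r+1}+o(1/\hat u_{r+1})$, and
(\ref{ret}) proves the claim for $r+1$.

Since $\hat y_n$ is finite, the claim forces $F_n=0$. Now $P_r$ equals $P=P_0$
for even $r$ and $P^*=P_1$ for odd $r$. Therefore
\begin{equation}\label{key}
n_0P+n_1P^*=\frac{\tau K}{u},\qquad K=\sum_{r<n}\nu_r,
\end{equation}
where $(n_0,n_1)=(i,i)$ if $n=2i-1$, $(n_0,n_1)=(i+1,i)$ if $n=2i$, and
$i\ge1$. The order and residue of $P^*$ are those of $g$ at $\eta b$. If
$P^*\ne0$, the pole $\eta b$ gives a second relation of the form (\ref{key}),
with its own $n$ and $K$, and with $P$ and $P^*$ exchanged. (To see this, apply
the substitution $F(u)\mapsto\eta F(\eta u)$, which changes neither orders nor
residues.)

\medskip\noindent\underline{The case $\tau=0$}\medskip

By (\ref{key}), $P^*=-(n_0/n_1)P\ne0$. The second relation shows that the
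reciprocal of $n_0/n_1$ is also at least $1$. Hence $P^*=-P$. This is impossible
for $\eta=1$. For $\eta=-1$ it says that $g(u)-g(-u)$ is regular at every pole
of $g$. Being odd, this function has no pole at all, and so $g$ is even.

\medskip\noindent\underline{The case $\tau\ne0$}\medskip

Let $O=\{b,\eta b\}$, and let $\kappa_O=\max(\ord P,\ord P^*)$. Denote the
residues of $P$ and $P^*$ by $\alpha$ and $\alpha^*$. We show that
$(\alpha+\alpha^*)/\tau$ is real and that
\begin{equation}\label{ineq}
(\alpha+\alpha^*)/\tau\ge\kappa_O .
\end{equation}

Suppose first that some pole in $O$, say $b$, has odd $n=2i-1$. By (\ref{key}),
$P+P^*$ is a simple pole, so $\ord P=\kappa_O$. For even $r$ the difference
$F_r-P$ is at most a simple pole, so $\nu_r=\kappa_O$. There are $i$ even
indices $r<n$. Thus $(\alpha+\alpha^*)/\tau=K/i\ge\kappa_O$.

Suppose next that every pole in $O$ has even $n$, and let $n=2i$ for $b$. If
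$P^*=0$, then $P$ is simple, all $\nu_r$ equal $1$, and
$\alpha/\tau=2i/(i+1)\ge1$. If $P^*\ne0$, let $n=2i'$ for $\eta b$. The two
relations have determinant $i+i'+1\ne0$, so $P$ and $P^*$ are both simple. They
become
\[
(i+1)\alpha+i\alpha^*=2i\tau,\qquad i'\alpha+(i'+1)\alpha^*=2i'\tau,
\]
and give $(\alpha+\alpha^*)/\tau=2(i+i')/(i+i'+1)\ge1$. This proves
(\ref{ineq}).

Let $R_O$ be the sum of the residues of $g$ in $O$, divided by $\tau$. If $O$
has one element, then $\alpha^*=\alpha$. So (\ref{ineq}) says that
\begin{equation}\label{RO}
R_O\ge\kappa_O/2\quad(|O|=1),\qquad R_O\ge\kappa_O\quad(|O|=2).
\end{equation}
In both cases $R_O$ is at least half the number of poles in $O$, counted with
multiplicity. Summing over the distinct sets $O$, we obtain
\begin{equation}\label{sum}
1/\Theta=\rho/\tau=\sum_OR_O\ge k/2 .
\end{equation}
Together with Theorem \ref{auto}, the two cases give the following criterion.

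\begin{thm}\label{crit}
Assume (\ref{hyp}), and suppose that $k\Theta$ does not lie in the real interval
$(0,2]$. Then the following are equivalent:
(i) $\varphi$ is confining;
(ii) $\varphi$ lifts to a pseudo-automorphism of a smooth projective blow-up of
$\PP^N$;
(iii) $\sigma^m=-1$ and $g$ is even.
\end{thm}

For (\ref{rec}) we have $\Theta=\sum_ra_r/a_{m-r}$. For example, if
$a_r=a_{m-r}\ne0$ for all $r$ and $k(m-1)>2$, a space of initial values exists
exactly when $g$ is even.

\medskip\noindent\underline{Equations of order two}\medskip

In dimension two all the hypotheses can be removed. Let
$\varphi(x,y)=(y,-x+f(y))$ with any rational function $f$. Suppose that
$\varphi$ has positive entropy and is birationally conjugate to an automorphism
of a smooth projective surface $X$.

We shall use the following first integrals, of which the first two are of
McMillan type \cite{mcm}:
\begin{equation}\label{list}
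\begin{array}{ll}
f=(ay+a')/(y^2-b^2):&(x^2-b^2)(y^2-b^2)-axy-a'(x+y),\\[2pt]
f=-y+a/(y-b):&xy(x+y)-b(x^2+xy+y^2)-a(x+y),\\[2pt]
f=y+a/y:&(x-y)^2(xy-a)^2 .
\end{array}
\end{equation}
A birational map of a surface with a nonconstant rational first integral has
zero entropy \cite{df}. So $f$ is not in this list, even after a translation
$x_n\mapsto x_n+\mbox{const}$.

Clearly $f$ is not affine. Nor is it a polynomial of degree $d\ge2$: the entropy
would be $\log d$, whereas for an automorphism it is the logarithm of an
eigenvalue of a unimodular integer matrix. Thus $f$ has a finite pole. Also
$\deg f\ge2$, since a function of degree one with a finite pole can be
translated into the first line of (\ref{list}).

We show that $\varphi$ is confining. Let $b$ be a finite pole of $f$. For the
solution with $x_0=b$ and indeterminate $x_{-1}$, let $d_n$ be the degree of
$x_{-n}$ as a function of $x_{-1}$. Then $d_0=0$, $d_1=1$ and
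$d_{n+1}+d_{n-1}\ge d_n\deg f\ge2d_n$, so $d_n$ is strictly increasing. The
backward images of the line $y=b$ are therefore infinitely many distinct curves
in $\C^2$. Only finitely many curves are contracted in passing to $X$. Hence
some of these images, and then the line itself and all its forward images, are
curves on $X$. Only finitely many curves of $X$ fail to correspond to curves of
$\C^2$, so confinement follows as before.

If $f$ had a multiple pole at infinity, the pole orders of the successive $x_n$
in $\epsilon$ would increase forever. So $f=cy+c_0+g(y)$ with $g(\infty)=0$ and
$g\ne0$. As long as the $x_n$ have poles, their leading coefficients are
proportional to the numbers $\lambda_r$, which satisfy $\lambda_0=0$,
$\lambda_1=1$ and $\lambda_{r+1}=c\lambda_r-\lambda_{r-1}$. Confinement
requires $\lambda_m=0$ for some least $m\ge2$. This means that
$c=2\cos(\pi j/m)$, with $0<j<m$ and $j$ prime to $m$. Since $c\ne2$, a
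translation removes $c_0$, and we have the equation (\ref{plane}). By
(\ref{cheb}), hypothesis (\ref{hyp}) holds with $\eta=(-1)^j$ and $\Theta=m-1$.

Suppose that $\tau\ne0$. Then (\ref{sum}) gives $\sum R_O=1/(m-1)$ and
$k(m-1)\le2$, which leaves three possibilities.
\begin{itemize}
\item $m=2$, so $c=0$ and $\eta=-1$. By (\ref{RO}), either the poles are simple
and lie in one pair $\{b,-b\}$, or the only pole is $0$ and has order at most
two. This is the first line of (\ref{list}).
\item $m=3$, $j=2$, $k=1$. This is the second line.
\item $m=3$, $j=1$, $k=1$. Here $\sum R_O=1/2$, so (\ref{RO}) puts the pole at
$0$. This is the third line.
\end{itemize}
All three are excluded. Hence $\tau=0$, so $j$ is odd and $g$ is even. The case
$m=k=2$ again falls in the first line of (\ref{list}), so $k(m-1)>2$. The
converse is contained in Theorem \ref{auto}, and we arrive at the
classification.

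\begin{thm}\label{class}
Let $f$ be a rational function. The equation $x_{n+1}+x_{n-1}=f(x_n)$ is
birationally conjugate to a surface automorphism of positive entropy if and only
if, after a translation of $x_n$,
\[
f(y)=2\cos(\pi j/m)\,y+g(y),
\]
where $0<j<m$, the integer $j$ is odd and prime to $m$, and $g$ is an even
rational function with $g(\infty)=0$ whose degree $k$ satisfies $k(m-1)>2$. The
entropy is then the logarithm of the largest real root of
$T^m-k(T^{m-1}+\cdots+T)+1$.
\end{thm}

The mappings of \cite{bk} are the members of this family whose only finite pole
is $0$.

\section{Algebraic entropy in every codimension}

For $1\le p\le N-1$, let $\deg_pw$ be the degree of the image of a general
$p$-dimensional linear subspace $Y\subset\PP^N$. Thus $\deg_1w=\deg w$. The
dynamical degrees of a birational map $\varphi$ are the birational invariants
$\delta_p=\lim(\deg_p\varphi^n)^{1/n}$ \cite{ds}, and $\log\delta_1$ is the
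algebraic entropy. A surface cannot in general be moved off a set of codimension
two, so the argument of section 3 fails for $p\ge2$. We follow instead the
intersection of the image of $Y$ with $H_\infty$. We return to the setting of
section 2 and assume that $\Gamma$ is complete.

Fix a word in the $s_i$. Choose $Y$ so that the successive products of its
letters are local isomorphisms at the generic point of $Y$, so that $Y$ contains
no $[v_j]$, and so that $\Lambda=Y\cap H_\infty$ lies in no hyperplane
$\ell_j=0$. Take a smooth projective model $\hat Y$ of $Y$ on which all these
products become morphisms to the corresponding varieties $X(\cdot)$.

Let $w$ be one of the products, $z$ the corresponding morphism, and
$e_j=e_j(w)$. We regard $z$ also as a morphism to $\PP^N$. Let $h$ and $q_j$ be
the pull-backs of the hyperplanes at infinity by $z$ and by
$\pi_jz:\hat Y\to\PP^{N-1}$. They are effective and nef. The difference
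$M_j=h-q_j$ is effective, with support $z^{-1}([v_j])$. We say that a prime
divisor $D\subset\hat Y$ has \emph{type} $(j,b)$ if its generic point is mapped
into $E^\circ_{jb}$. In coordinates adapted to $j$, this means that along $D$
the function $u-b$ vanishes, while $x$ and $y-g_j(u)$ are regular.

We prove two statements together, by induction along the word.
\begin{itemize}
\item[(I)] For all $j$ and $b$ we have
$\sum\ord_D(\ell_j-b)\,(D\cdot q_j^{p-1})=e_j$, the sum being taken over the
divisors $D$ of type $(j,b)$.
\item[(II)] $z_*h=\Lambda+\sum_jC_j$, where $C_j$ is an effective cycle of
degree $k_je_j$, each of whose components contains $[v_j]$ and lies in
$\ell_j=0$.
\end{itemize}
Statement (II) implies $\deg_pw=h^p=1+\sum k_je_j$. Both statements hold for
$w=1$. Assume them for $w$, and mark the objects belonging to $s_iw$ by a bar.
We use coordinates adapted to $i$. Since $\pi_i\ol z=\pi_iz$, the divisor
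$q=q_i$ is unchanged. Write $h=q+M$ and $\ol h=q+\ol M$. As $M$ and $\ol M$ are
mapped to a point by $z$ and $\ol z$ respectively,
\begin{equation}\label{proj}
h^p=q^p+M\cdot q^{p-1},\qquad\ol h^{\,p}=q^p+\ol M\cdot q^{p-1}.
\end{equation}
Call $D$ \emph{relevant} if $D\cdot q^{p-1}>0$, and put
$d=1+\sum_{j\ne i}k_je_j$.

\medskip\noindent\underline{The two terms of $h^p$}\medskip

Call $D$ \emph{old} if $z$ maps it onto a component of
$\Lambda+\sum_{j\ne i}C_j$. Such a component does not contain $[v_i]$ and does
not lie in $\ell_i=0$. For $\Lambda$ this is our choice of $Y$. For $C_j$ it
follows from (II), because $\ell_j(v_i)\ne0$ and $\ell_i(v_j)\ne0$. So an old
divisor is disjoint from $M$ and has the same multiplicity in $q$ as in $h$, and
$\ell_i$ has a pole of exactly this order along it. The old divisors therefore
contribute $d$ to $q^p=q\cdot q^{p-1}$.

A divisor $D$ of type $(i,b)$ has multiplicity $\kappa_{ib}\ord_D(\ell_i-b)$ in
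$M$. By (I), these divisors contribute $k_ie_i$ to $M\cdot q^{p-1}$. But
$h^p=d+k_ie_i$ by (II), and no divisor contributes negatively to
(\ref{proj}). Hence:
\begin{itemize}
\item[(a)] $q^p=d$, and every relevant component of $q$ is old;
\item[(b)] every relevant component of $M$ has type $(i,b)$ for some $b$.
\end{itemize}

\medskip\noindent\underline{Proof of (I) for $s_iw$}\medskip

For $j\ne i$, step (3) of section 2 shows that $s_i$ is an isomorphism near
$E^\circ_{jb}$ which preserves this divisor and the restriction of $\pi_j$ to
it. So the divisors of type $(j,b)$, their multiplicities, and the degrees of
their projections are unchanged.

For $j=i$, the divisor $Z=q+{\rm div}(\ell_i-b)$ is effective, and
$Z\cdot q^{p-1}=d$. No old divisor occurs in $Z$. By (a), along a relevant
component $D$ of $Z$ the projection $\pi_iz$ is finite and $\ell_i=b$. If $y$
has a pole along $D$, then $D$ has type $(i,b)$ for $z$, by (b). If not, it has
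type $(i,b)$ for $\ol z$, since $\ol y-\ol g_i(u)=y$. Conversely, a divisor of
either type occurs in $Z$ with multiplicity $\ord_D(\ell_i-b)$, and no divisor
has both types. So the sum in (I) for $\ol z$ equals $d-e_i$, which is $\ol e_i$
by (\ref{e}).

\medskip\noindent\underline{Proof of (II) for $s_iw$}\medskip

Let $D$ be a relevant component of $\ol M$. It is not old: along an old divisor
$g_i(\ell_i)$ vanishes, so the pole order of $\ol y$ does not exceed the
multiplicity in $q$. By (a), $\pi_iz$ is finite along $D$, and so
$\ol y=y-g_i(u)$ has a pole there. If $y$ had a pole, (b) would make $\ol y$
regular. Hence $y$ is regular and $g_i(u)$ has a pole, which means that $D$ has
type $(i,b)$ for $\ol z$. Statement (I) for $s_iw$ and (\ref{proj}) now give
\[
\ol h^{\,p}=d+k_i\ol e_i .
\]

By step (1) of section 2, the cycles $z_*h$ and $\ol z_*\ol h$ have the same
components and multiplicities outside $\ell_i=0$. Hence
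$\ol z_*\ol h=\Lambda+\sum_{j\ne i}C_j+\ol C_i$, where $\ol C_i$ is effective,
lies in $\ell_i=0$, and has degree $k_i\ol e_i$.

It remains to see that each component of $\ol C_i$ contains $[v_i]$. Otherwise,
a divisor $D$ mapped onto that component would be disjoint from $\ol M$. It
would then be a relevant component of $q$, and hence old. The pole order of
$\ell_i$ along $D$ would equal the multiplicity of $D$ in $\ol h$, so
$\ol z(D)$ would not lie in $\ell_i=0$. This contradiction completes the
induction.

\medskip

Completeness of $\Gamma$ cannot be dropped. If $i\ne j$ and $i\not\sim j$, then
(A) forces $N\ge4$, and in suitable coordinates $s_is_j$ is
\[
(y_1,y_2,u_1,u_2,\dots)\mapsto(y_1-g_i(u_1),\,y_2-g_j(u_2),\,u_1,u_2,\dots).
\]
Its second degree is the number of solutions of $g_i(u_1)=L_1(u_1,u_2)$,
$g_j(u_2)=L_2(u_1,u_2)$ for general affine functions $L_1,L_2$. These two curves
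have degrees $1+k_i$ and $1+k_j$ and do not meet at infinity. So
$\deg_2=(1+k_i)(1+k_j)$, whereas $\deg_1=1+k_i+k_j$. Finally, the iterates of
(\ref{phi}) differ from elements of $W$ by linear maps. We thus obtain our last
theorem.

\begin{thm}\label{all}
The equalities
\[
\deg_1w=\deg_2w=\cdots=\deg_{N-1}w=1+\sum_jk_je_j(w)
\]
hold for all $w\in W$ if and only if $\Gamma$ is complete. In particular, for
the mapping of Theorem \ref{auto} with $J=\{1,\dots,m-1\}$, the series
(\ref{gen}) generates $\deg_p\varphi^n$ for every $1\le p\le N-1$. If
$k(m-1)>2$, then $\delta_1=\cdots=\delta_{N-1}$ is the largest real root of
$T^m-k(T^{m-1}+\cdots+T)+1$.
\end{thm}

This applies to the equation (\ref{rec}) of any order, with even $g$ and nonzero
coefficients. Two questions are not settled here: the intermediate dynamical
degrees when $\Gamma$ is not complete, as for (\ref{kkmt}) with $p+q\ge4$, and
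the list of confining mappings in the resonant range $0<k\Theta\le2$ for
$N\ge3$.

\end{document}
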